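# Equivalence to a finitely ambiguous max-plus automaton is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can decide whether an arbitrary max-plus automaton is equivalent to a given finitely ambiguous one, although one of the two underlying inequalities is undecidable. The problem is coNEXPTIME-complete, and it is PSPACE-complete when the degree of ambiguity is bounded. The upper bounds follow from an equality theorem: two such automata, if they differ, differ on a word with a short expression of star height one. We deduce that the realizations of a given dimension of a finitely ambiguous series, in any number of letters, form a computable finite union of polyhedra.

## 1. Introduction and Statement of Results

Let $\mathbb Q_{\max}$ be the set $\mathbb Q\cup\{-\infty\}$ with $\max$ as addition and $+$ as multiplication, and define $\mathbb Z_{\max}$ and $\mathbb R_{\max}$ likewise. A *max-plus automaton* with $n$ states over a finite alphabet $\Sigma$ is a triple $A=(\alpha,\mu,\beta)$, where $\alpha\in\mathbb Q_{\max}^{1\times n}$, $\beta\in\mathbb Q_{\max}^{n\times1}$, and $\mu:\Sigma^*\to\mathbb Q_{\max}^{n\times n}$ is a morphism. It is a *realization* of dimension $n$ of the series $w\mapsto A(w)=\alpha\mu(w)\beta$.

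A finite entry $\mu(a)_{pq}$ is a *transition* from $p$ to $q$ with letter $a$. A *run* is a path of transitions, and its *weight* is the sum of their entries. A run from $p$ to $q$ is *accepting* if $\alpha_p$ and $\beta_q$ are finite, and adding these two numbers to its weight gives its *total weight*. Thus $A(w)$ is the greatest total weight of an accepting run on $w$. The automaton is *$k$-ambiguous* if every word has at most $k$ accepting runs, *unambiguous* if this holds for $k=1$, and *finitely ambiguous* if it holds for some $k$.

We study the following problem: *given an arbitrary max-plus automaton $A$ and a finitely ambiguous one $B$, is $A(w)=B(w)$ for every word $w$?*

Krob [13] proved that equivalence of max-plus automata is undecidable. It remains so when the number of accepting runs of both automata grows linearly with the length of the word (see [3, 5]). It is decidable when one of the automata is unambiguous [14, 15], and when both are finitely ambiguous [10]. The mixed case above lies between these results, and to our knowledge it has remained open. We prove:

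**Theorem 1.** *Equivalence between an arbitrary max-plus automaton $A$ and a finitely ambiguous max-plus automaton $B$ is decidable. More precisely:*

1. *The problem is coNEXPTIME-complete. It is already coNEXPTIME-hard when both automata are finitely ambiguous.*
2. *It is PSPACE-complete when $B$ is $k$-ambiguous, where $k\ge1$ is fixed or given in unary.*

Let us see why the usual arguments do not apply. When both automata are finitely ambiguous, one tests $A\le B$ and $A\ge B$ separately. Here the second test is impossible, since $A\geq B$ is undecidable even for the constant series $B=0$ [13, 3].

When $B$ is unambiguous, one tests $A\le B$ and then uses the fact that the words on which equality holds form a regular language. This already fails for $3$-ambiguous automata. Let $\delta(w)=|w|_a-|w|_b$, where $|w|_a$ counts the occurrences of $a$ in $w$, and take
$$A=\max(\delta,-\delta),\qquad B=\max(\delta,-\delta,1).$$
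Then $A\le B$, and equality holds exactly on the nonregular language $\{w\mid\delta(w)\ne0\}$.

We use instead an idea of Blondel, Gaubert and Portier [4], who met a similar asymmetry for series in one letter with indeterminate coefficients. They expand a series along elementary paths and circuits, which gives an expression of star height one. They then observe that a maximum of lines equals a given line only if all of them lie below it and one coincides with it. In this way equality can be handled, although the lower inequality is badly behaved [4, Proposition 1, Lemma 7 and §4.3].

In our setting, once $A\le B$ holds, a run of $A$ that attains the value of $B$ cannot be improved by changing the multiplicities of its circuits. This forces all but boundedly many of these circuits into one hyperplane, taken from a known finite list. We deduce Theorem 1 from the following consequence. Throughout, $\sigma$ is the size of the pair $(A,B)$, with weights written in binary.

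**Theorem 2** (Equality theorem). *There is a polynomial $P$ with the following property. If $B$ is $k$-ambiguous, with $k\geq 1$, and $A$ is not equivalent to $B$, then $A$ and $B$ differ on a word*
$$x_0\,y_1^{e_1}\,x_1\cdots y_s^{e_s}\,x_s\tag{1}$$
*in which the $y_i$ are nonempty, $|x_0y_1x_1\cdots y_sx_s|\le2^{P(\sigma)}$, and $e_i\le2^{kP(\sigma)}$ for all $i$.*

The proof occupies Sections 2 and 3. Weber and Seidl [21] showed that a finitely ambiguous automaton with $m$ states has at most $5^{m/2}m^m$ accepting runs on any word. So Theorem 2 leaves a computable finite set of words to test, and decidability follows. The complexity bounds are proved in Section 6.

Decidability allows us to solve the realization problem in several letters. As in [4], a *half-space* is a set defined by an inequality between two max-plus monomials, and a set is *semi-polyhedral* if it is a finite union of finite intersections of half-spaces.

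**Theorem 3.** *Let $B$ be finitely ambiguous and let $n\ge1$. The realizations of dimension $n$ of its series, of any ambiguity, form a semi-polyhedral subset of $\mathbb R_{\max}^{2n+|\Sigma|n^2}$. A description of this set with rational coefficients can be computed.*

Emptiness of such a set can be tested by linear programming, and the existence of an integer point by integer programming. Trying successive dimensions, we obtain:

**Corollary 1.** *Given a finitely ambiguous automaton over $\mathbb Q_{\max}$ or $\mathbb Z_{\max}$, one can compute an equivalent automaton over the same semiring with the least possible number of states.*

The method also applies to a question about a single automaton. Call $A$ *commutative* if $A(w)$ is unchanged when the letters of $w$ are rearranged.

**Theorem 4.** *Deciding whether an arbitrary max-plus automaton is commutative is PSPACE-complete.*

We close this introduction with some further references. Daviaud [5] surveys containment and equivalence according to ambiguity. Finitely ambiguous automata are strictly more expressive than unambiguous ones, and strictly less than general ones; see Klimann, Lombardy, Mairesse and Prieur [11]. Weber [20] decided equivalence of finite-valued distance automata. Hashiguchi, Ishiguro and Jimbo [10] treated two finitely ambiguous automata, and Paul [17] extended their result to trees. Filiot, Gentilini and Raskin [6] decided containment for finite-valued automata. Filiot, Mazzocchi and Raskin [7] obtained PSPACE bounds for comparing Presburger combinations of explicitly given unambiguous automata.

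The closest equivalence results allowing one unrestricted automaton are those of Krob [14] and of Lombardy and Mairesse [15]. They cover the case $k=1$ of our problem. In other directions, Oka [16] decided comparison for two-state automata, and Almagor, Arbel and Sheinvald decided whether an automaton has a deterministic or an unambiguous equivalent (see [1, 2]). The latter authors also proved that minimizing the number of registers is undecidable [1], which may be contrasted with Corollary 1.

## 2. Paths, Circuits and Hyperplanes

This section collects the facts about paths that are needed for Theorem 2.

Let $G$ be a finite digraph with $N$ nodes, in which loops and parallel arcs are allowed. Each arc has a *value* in $\mathbb Z^d$, where $d\ge1$, with entries at most $W\ge1$ in absolute value. The value $v(\pi)$ of a path $\pi$ is the sum of the values of its arcs. Two paths are *interchangeable* if they have the same first node, the same last node and the same value. We set
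$$\Lambda=NW,\qquad K=d!\,\Lambda^d.$$
The values of elementary paths and elementary circuits lie in $[-\Lambda,\Lambda]^d$.

We start with the classical decomposition that underlies [4, Proposition 1].

**Lemma 1.** *The arcs of a path $\pi$, counted with multiplicity, can be split into an elementary path $\pi_0$ with the same ends and elementary circuits $\gamma_1,\dots,\gamma_r$, so that the following hold.*

*(a) The arcs of each prefix of $\pi$ are those of an elementary path and of $\gamma_1,\dots,\gamma_j$, for some $j\geq 0$.*

*(b) One can mark fewer than $N$ of the circuits with this property: if we take $\pi_0$ and any number of copies of each $\gamma_j$, with at least one copy of each marked circuit, then their arcs form a path with the same ends and the same set of nodes as $\pi$.*

*Proof.* Read $\pi$ arc by arc while maintaining an elementary path. Whenever an arc closes a circuit, erase this circuit and append it to the list. This gives the splitting and (a).

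For (b), choose a spanning tree of the undirected graph formed by the arcs of $\pi$. For each tree arc outside $\pi_0$, mark one circuit containing it. Any multigraph as in (b) is then connected and contains all the nodes of $\pi$. At each node it has the same difference between out-degree and in-degree as $\pi$. Euler's theorem gives the required path. ∎

Let $\mathbf e=(0,\dots,0,1)\in\mathbb Z^d$, and let $\mathcal L$ be the set of $\ell\in\mathbb Z^d\cap[-K,K]^d$ whose last coordinate is positive.

**Lemma 2.** *Let $V\subset\mathbb Z^d\cap[-\Lambda,\Lambda]^d$.*

*(a) If $V$ is linearly dependent, then $\sum_{v\in V}z_vv=0$ for some integers $z_v\in[-K,K]$, not all zero.*

*(b) Either $\sum_{v\in V}z_vv$ is a positive multiple of $\mathbf e$ for some integers $z_v\in[-K,K]$, or some $\ell\in\mathcal L$ satisfies $\ell\cdot v=0$ for all $v\in V$.*

*Proof.* A determinant of order at most $d$ with entries in $[-\Lambda,\Lambda]$ is at most $K$ in absolute value. Cramer's rule, applied to a minimal dependent subset, gives (a).

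For (b), extract from $V$ a basis $V_0$ of its span. If $\mathbf e$ belongs to this span, Cramer's rule gives the first alternative. Otherwise, complete $V_0\cup\{\mathbf e\}$ with unit vectors to a basis $b_1,\dots,b_{d-1},\mathbf e$ of $\mathbb Q^d$. With the appropriate sign, $\ell\cdot z=\pm\det(b_1,\dots,b_{d-1},z)$ gives the second alternative. ∎

We call a word or a path *$(s,L)$-flat* if it has the form (1), with at most $s$ nonempty factors $y_i$, with arbitrary exponents, and with $|x_0y_1x_1\cdots|\le L$. The next lemma is a version of the normal form of Kopczyński and To [12].

**Lemma 3.** *Every path is interchangeable with a $(d,L)$-flat path, where $L=N^2+NK(2\Lambda+1)^d+dN$.*

*Proof.* Apply Lemma 1. Let $V$ be the set of values of the unmarked circuits, and choose one such circuit $\gamma_v$ for each $v\in V$. Among the vectors $(n_v)\in\mathbb N^V$ for which $\sum n_vv$ is the total value of the unmarked circuits, take the lexicographically least.

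The set $V'=\{v\mid n_v\ge K\}$ is linearly independent. Otherwise Lemma 2(a) gives a relation $z$ supported on $V'$, both $(n_v+z_v)$ and $(n_v-z_v)$ are admissible, and one of them is lexicographically smaller. Hence $|V'|\le d$.

Take $\pi_0$, the marked circuits, and $n_v$ copies of $\gamma_v$ for each $v\notin V'$. By Lemma 1(b), they form a path through all the nodes of the original path, of length at most $N^2+NK(2\Lambda+1)^d$. For each $v\in V'$, insert $\gamma_v^{n_v}$ at a visit to the first node of $\gamma_v$. ∎

We now regard the last coordinate as a gain. A path is *optimal* if no path with the same ends and the same first $d-1$ coordinates has a greater last coordinate. The following lemma plays the role of the convexity lemma of [4]. The underlying principle in integer programming goes back to Gomory [8].

**Lemma 4.** *Let $H=dK\Lambda\bigl(1+(K+N)(2\Lambda+1)^d\bigr)$. For every optimal path $\pi$, there is $\ell\in\mathcal L$ such that $|\ell\cdot v(\pi')|\le H$ for all prefixes $\pi'$ of $\pi$.*

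*Proof.* Apply Lemma 1, and let $V$ be the set of values taken by at least $K+N$ of the circuits $\gamma_j$. Each $v\in V$ is then the value of at least $K$ unmarked circuits.

Suppose that the first alternative of Lemma 2(b) holds. Add $z_v$ circuits of value $v$ when $z_v>0$, and delete $|z_v|$ unmarked circuits of value $v$ when $z_v<0$. By Lemma 1(b), we get a path with the same ends whose value exceeds $v(\pi)$ by a positive multiple of $\mathbf e$. This contradicts optimality.

So some $\ell\in\mathcal L$ vanishes on $V$. By Lemma 1(a), $\ell\cdot v(\pi')$ is the sum of the contributions of one elementary path and of at most $(K+N)(2\Lambda+1)^d$ circuits with values outside $V$. Each contribution is at most $dK\Lambda$ in absolute value. ∎

Finally, we need the star height one representation in one letter [4, §2], with bounds on its coefficients. The exchange of circuits in the proof is standard; see for instance [9].

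**Lemma 5.** *Let $M\in\mathbb Z_{\max}^{n\times n}$ have finite entries at most $W$ in absolute value. Let $c$ be a positive multiple of $n!$, and let $e\ge2n^2$. As a function of $f\in\mathbb N$, each entry of $M^{e+cf}$ is the maximum of a finite, possibly empty, family of functions $a+bf$, where $a,b\in\mathbb Z$, $|a|\le eW$ and $|b|\le cW$.*

*Proof.* Fix an entry $(p,q)$ and work in the digraph of $M$. Consider the pairs $(\eta,\gamma)$ in which $\eta$ is a path from $p$ to $q$ of length at most $2n^2$, and $\gamma$ is an elementary circuit that meets $\eta$ and whose length divides $e-|\eta|$. Since $|\gamma|$ divides $c$, inserting copies of $\gamma$ in $\eta$ gives a path of length $e+cf$ for every $f$. Its weight has the stated form $a+bf$.

Conversely, decompose a path of length $e+cf$ from $p$ to $q$ by Lemma 1. The list of circuits is nonempty. Let $\gamma$ be a member of greatest mean weight. Any $|\gamma|$ integers contain a nonempty subfamily whose sum is divisible by $|\gamma|$. So, as long as $|\gamma|$ unmarked circuits of the original list remain, we can replace some of them by copies of $\gamma$, keeping the length and not decreasing the weight.

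At the end, $\pi_0$ and the remaining circuits of the list form a path $\eta$ of length at most $2n^2$ that meets $\gamma$. The pair $(\eta,\gamma)$ is in our family, and it gives at least the original weight. ∎

## 3. Proof of Theorem 2

After multiplication by a common denominator, we may assume that all finite coefficients of $A$ and $B$ are integers of absolute value at most $W$, where $W\geq 1$ and $\log W=O(\sigma)$. Let $A=(\alpha,\mu,\beta)$ have $n$ states, and let $B$ have $m$ states.

A *counter graph* $D$ is a digraph as in Section 2 whose arcs also carry letters. We write $[\pi]$ for the word read along a path $\pi$. The nodes of the product $D\times A$ are the pairs of a node of $D$ and a state of $A$. Its arcs are the pairs of an arc and a transition with the same letter. The value of such a pair is the vector of $\mathbb Z^{d+1}$ formed by the value of the arc followed by the weight of the transition. So a path of $D\times A$ is a pair $(\pi,\rho)$, where $\rho$ is a run of $A$ on $[\pi]$.

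Making a path of $D$ flat may create new runs of $A$ with large weights. The main step is to do so without creating new *optimal* weights.

**Proposition 1.** *Let $D$ be a counter graph with $N$ nodes and values in $\mathbb Z^d\cap[-W,W]^d$. Every path $\pi$ of $D$ is interchangeable with a $(d,L)$-flat path $\pi'$ such that:*

*(a) $\log L$ is bounded by a fixed polynomial in $n$, $d$, $\log N$ and $\log W$;*

*(b) if $\rho$ is a run of $A$ from $p$ to $q$ on $[\pi']$, and $(\pi',\rho)$ is optimal in $D\times A$, then the weight of $\rho$ is at most $\mu([\pi])_{pq}$.*

*Proof.* Let $\mathcal L$ and $H$ be those of Section 2 for the graph $D\times A$. For $0\le t\le|\pi|$, let $\pi_{\le t}$ be the prefix of length $t$, and set
$$z_{pq}(t)=\bigl(v(\pi_{\le t}),\ \mu([\pi_{\le t}])_{pq}\bigr).$$
When the last coordinate is $-\infty$, we put $\ell\cdot z_{pq}(t)=-\infty$ for all $\ell\in\mathcal L$. The *type* $\tau(t)$ consists of the last node of $\pi_{\le t}$ and of the set of quadruples
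$$\{(p,q,\ell,h)\mid \ell\in\mathcal L,\ h\in\mathbb Z,\ |h|\le H,\ \ell\cdot z_{pq}(t)\ge h\}.$$

We first count the types. There are at most $R=|\mathcal L|(2H+1)$ hyperplanes $\ell\cdot z=h-\frac12$. They contain no integer point, and they cut $\mathbb R^{d+1}$ into at most $\sum_{i\le d+1}\binom Ri\le(R+1)^{d+1}$ open cells. A type is determined by a node and, for each $(p,q)$, by the cell of $z_{pq}(t)$ or the fact that its last coordinate is $-\infty$. Hence the number of types is at most
$$N'=N\bigl(1+(R+1)^{d+1}\bigr)^{n^2},$$
and $\log N'$ is polynomial in $n$, $d$, $\log N$ and $\log W$.

Let $D'$ be the counter graph whose nodes are the types. For each $t<|\pi|$, it has an arc from $\tau(t)$ to $\tau(t+1)$, with the letter and the value of the $(t+1)$-th arc of $\pi$. The path $\pi$ lifts to $D'$, and every path of $D'$ projects to $D$. Apply Lemma 3 to the lift of $\pi$. We obtain a flat path of $D'$ with successive nodes $\tau_0,\dots,\tau_r$, where $\tau_0=\tau(0)$ and $\tau_r=\tau(|\pi|)$. Its projection $\pi'$ is interchangeable with $\pi$ and satisfies (a).

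Now let $\rho$ be as in (b), with successive states $p=q_0,q_1,\dots,q_r=q$. Take the vector $\ell$ given by Lemma 4 for $(\pi',\rho)$. Let $h_j$ be the scalar product of $\ell$ with the value of the prefix of length $j$ of $(\pi',\rho)$, so that $|h_j|\le H$. We claim that
$$(p,q_j,\ell,h_j)\ \text{ belongs to }\ \tau_j\qquad(0\le j\le r).\tag{2}$$

For $j=0$, this holds because $z_{pp}(0)=0$ and $h_0=0$. Assume (2) for some $j<r$. The next arc of the flat path is the arc of $D'$ attached to some position $t$, so that $\tau(t)=\tau_j$ and $\tau(t+1)=\tau_{j+1}$. If $a$ is its letter, then
$$\mu([\pi_{\le t+1}])_{pq_{j+1}}\ \ge\ \mu([\pi_{\le t}])_{pq_j}+\mu(a)_{q_jq_{j+1}}.$$
Since the last coordinate of $\ell$ is positive,
$$\ell\cdot z_{pq_{j+1}}(t+1)\ \ge\ \ell\cdot z_{pq_j}(t)+(h_{j+1}-h_j)\ \ge\ h_{j+1}.$$
This proves (2) for $j+1$.

For $j=r$, (2) reads
$$\ell\cdot\bigl(v(\pi),\mu([\pi])_{pq}\bigr)\ \ge\ \ell\cdot\bigl(v(\pi'),\operatorname{weight}(\rho)\bigr).$$
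As $v(\pi)=v(\pi')$ and the last coordinate of $\ell$ is positive, (b) follows. ∎

The next lemma connects finite ambiguity with counter graphs. Although $k$ may be exponential in $m$, each graph needs only $m$ counters.

**Lemma 6.** *Let $B$ be $k$-ambiguous and let $B(w)\ne-\infty$. Then*
$$w=[\pi_0]\,b_1\,[\pi_1]\cdots b_r\,[\pi_r],\qquad r\le2k-2,$$
*where the $b_i$ are letters and $\pi_i$ is a path in a counter graph $D_i$. Each $D_i$ has at most $m^m3^{m^2}$ nodes, dimension at most $m$, and entries at most $W$ in absolute value. Moreover,*
$$B\bigl([\pi'_0]\,b_1\,[\pi'_1]\cdots b_r\,[\pi'_r]\bigr)=B(w)$$
*whenever each $\pi'_i$ is interchangeable with $\pi_i$.*

*Proof.* Let $X_t$ be the set of states occupied after $t$ letters by the accepting runs of $B$ on $w$. Call the $t$-th letter *singular* if the transitions that these runs use on it do not form a bijection from $X_{t-1}$ to $X_t$. At a singular letter, two of these transitions leave the same state, or two enter the same state.

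In the first case, the accepting runs have more distinct prefixes of length $t$ than of length $t-1$. The number of these prefixes is nondecreasing in $t$ and lies between $1$ and $k$, so this case occurs at most $k-1$ times. Counting suffixes gives the same bound for the second case. Let $b_1,\dots,b_r$ be the singular letters.

Let $u$ be one of the $r+1$ remaining factors, lying between positions $t$ and $t'$, and write $X_t=\{p_1,\dots,p_d\}$. Every run on $u$ from $X_t$ to $X_{t'}$ extends to an accepting run on $w$. As $u$ has no singular letter, there are exactly $d$ such runs. The $j$-th goes from $p_j$ to some $q_j$, and $X_{t'}=\{q_1,\dots,q_d\}$.

For a word $x$, let $\nu(x)$ be the matrix that counts the runs of $B$ on $x$ between each pair of states, with all numbers above $2$ replaced by $2$. Then $\nu(xa)$ is determined by $\nu(x)$ and $a$. A node of $D_i$ consists of a $d$-tuple of states and a matrix $\nu(x)$. An arc with letter $a$ follows one $a$-transition in each component and replaces $\nu(x)$ by $\nu(xa)$. Its value is the vector of the weights of these $d$ transitions. The $d$ runs above define a path $\pi_i$ that starts with the identity matrix and ends with $\nu(u)$.

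If $u'$ is the word of a path interchangeable with $\pi_i$, then $\nu(u')=\nu(u)$. So the matrices of $B$ for $u$ and $u'$ have their finite entries in the same places. They also agree on $X_t\times X_{t'}$. Indeed, the only run on $u'$ from $p_j$ to $q_j$ is the one carried by the new path, and it has the same weight as before.

Finally, $B(w)$ is a maximum of sums of matrix entries, taken over the choices of a state at each cutting position. The choices that give a finite sum are the same before and after the replacements, and they use only states of the sets $X_t$. Each of these sums is therefore unchanged. ∎

We now prove Theorem 2. By the bound of Weber and Seidl, we may assume that $\log k$ is polynomial in $\sigma$. We first show that $A$ and $B$ differ on an $(s,L)$-flat word with
$$s\le(2k-1)(m+1),\qquad \log L\ \text{ polynomial in }\sigma.\tag{3}$$

*Case 1: $B(w)=-\infty\ne A(w)$ for some $w$.* The subset construction gives such a word of length at most $2^{n+m}$.

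*Case 2: $A(w)>B(w)\ne-\infty$ for some $w$.* Factor $w$ by Lemma 6. Take an accepting run of $A$ of total weight $A(w)$, and let $\rho_i$ be its part on $[\pi_i]$. Replace each $(\pi_i,\rho_i)$ by the flat path that Lemma 3 provides in $D_i\times A$. The resulting word $w'$ satisfies (3), and $A(w')\ge A(w)>B(w)=B(w')$.

*Case 3: $A\le B$ on all words, and $A(w)<B(w)$ for some $w$.* Factor $w$ by Lemma 6, and replace each $\pi_i$ by the path $\pi'_i$ of Proposition 1. The resulting word $w'$ satisfies (3), and $B(w')=B(w)$. Suppose that $A(w')=B(w')$. Take an accepting run $\rho$ of $A$ on $w'$ with this total weight, and let $\rho_i$ be its part on $[\pi'_i]$.

Each $(\pi'_i,\rho_i)$ is optimal in $D_i\times A$. Otherwise, substituting a better path would give a word $w''$ with $A(w'')>B(w)$. Lemma 6 gives $B(w'')=B(w)$, so this would contradict $A\le B$.

By Proposition 1(b), each $\rho_i$ can therefore be replaced by a run on $[\pi_i]$ with the same ends and at least the same weight. This gives $A(w)\ge B(w)$, a contradiction. Hence $A(w')<B(w')$.

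It remains to bound the exponents of a distinguishing word (1) that satisfies (3). Let $g=\max(n,m)$ and $c=g!$. Keep the exponents smaller than $2g^2$ fixed. Write each of the others as $e_i=e_i^0+cf_i$, where $2g^2\le e_i^0<2g^2+c$, and regard the $f_i\in\mathbb N$ as variables.

Apply Lemma 5 to the matrices of the words $y_i$ and expand the products. The values of $A$ and $B$ on (1) become maxima of two finite families of affine functions of $f$. Their coefficients are integers of absolute value at most
$$\Gamma=\bigl(L(2g^2+c)+2\bigr)W.$$
At the original vector $f$, some function $\varphi$ of one family exceeds every function $\psi$ of the other. So the system
$$f\ge0,\qquad\varphi(f)\ge\psi(f)+1\quad\text{for all }\psi\tag{4}$$
has an integer solution, and each of its integer solutions gives a distinguishing word.

If an integer system $Cf\le b$ in $s$ variables has an integer solution, it has one with entries at most $(s+1)\Delta$ in absolute value, where $\Delta$ is the largest absolute value of a minor of $(C\ \,b)$ [19, Theorem 17.1]. For (4), we have $\Delta\le(s+1)!\,(2\Gamma+1)^{s+1}$. The new exponents thus have $O((s+1)\log((s+1)\Gamma))$ bits. By (3), this is at most $k$ times a polynomial in $\sigma$, which proves Theorem 2. ∎

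## 4. Proof of Theorem 3

We follow the plan of [4], with semilinear sets in place of lines. By scaling, we may assume that $B$ has integer weights.

Let $E$ index the $2n+|\Sigma|n^2$ coefficients of an automaton with $n$ states, and let $A_\theta$ be the automaton given by $\theta\in\mathbb R_{\max}^E$. A *formal run* on $w$ is any sequence of $|w|+1$ states. Its *exponent* $\xi\in\mathbb N^E$ counts the uses of each coefficient, including the initial and final ones. Its total weight is the monomial $\theta\cdot\xi$, with the convention $0\cdot(-\infty)=0$. Define
$$\begin{aligned}
Z&=\{(\xi,B(w))\mid \xi\text{ is the exponent of a formal run on }w,\ B(w)\ne-\infty\},\\
Z_0&=\{\xi\mid \xi\text{ is the exponent of a formal run on }w,\ B(w)=-\infty\}.
\end{aligned}$$
A *linear set* is a set $z_0+\mathbb Nz_1+\dots+\mathbb Nz_r$, with *base* $z_0$ and *periods* $z_1,\dots,z_r$.

**Lemma 7.** *The sets $Z$ and $Z_0$ are computable finite unions of linear sets.*

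*Proof.* Let $B$ be $k$-ambiguous, and let $0\le j\le k$. A finite automaton can check that $w$ has exactly $j$ accepting runs in $B$, by counting runs up to $k+1$. At the same time, it can guess $j$ pairwise distinct accepting runs of $B$ and one formal run.

By Parikh's theorem, the tuples $(\xi,y_1,\dots,y_j)$ formed by the exponent and the $j$ total weights make up a computable finite union of linear sets. For $j=0$, this is $Z_0$. The set $Z$ is the union, over $j\ge1$, of the images of these sets under $(\xi,y_1,\dots,y_j)\mapsto(\xi,\max_iy_i)$. This map is definable in Presburger arithmetic, whose definable sets are effectively the finite unions of linear sets. ∎

Let $\mathcal H$ be the following finite list of half-spaces:

- $\theta\cdot\xi\le y$ and $\theta\cdot\xi\ge y$, for each base or period $(\xi,y)$ of $Z$;
- $\theta\cdot\xi\le-\infty$, for each exponent $\xi$ of a base of $Z$ or $Z_0$.

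Let $\mathcal P(\theta)$ be the intersection of the members of $\mathcal H$ that contain $\theta$.

**Lemma 8.** *If $A_\theta$ is equivalent to $B$, then so is $A_{\theta'}$ for every $\theta'\in\mathcal P(\theta)$.*

*Proof.* Consider a linear set of $Z$, with base $(\xi_0,y_0)$ and periods $(\xi_i,y_i)$ for $1\le i\le r$. The inequality $\theta\cdot\xi\le y$ holds on this whole set if and only if
$$\theta\cdot\xi_0=-\infty\qquad\text{or}\qquad\theta\cdot\xi_i\le y_i\ \text{ for all }0\le i\le r.\tag{5}$$
Necessity follows by adding large multiples of one period to the base, and sufficiency by summation. Thus $A_\theta\le B$ means that (5) holds for every linear set of $Z$, and that $\theta\cdot\xi=-\infty$ for every base $\xi$ of $Z_0$. These conditions pass from $\theta$ to $\theta'$, so $A_{\theta'}\le B$.

Now let $B(w)\ne-\infty$. Some formal run on $w$ has an exponent $\xi$ with $\theta\cdot\xi=B(w)$. Write $(\xi,B(w))$ as a base plus a sum of periods. Since $\theta\cdot\xi$ is finite, the second alternative of (5) holds. The inequalities for the base and for the periods used add up to an equality, so each of them is an equality. The point $\theta'$ satisfies the same equalities. Hence $A_{\theta'}(w)\ge\theta'\cdot\xi=B(w)$. ∎

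By Lemma 8, the set of realizations is the union of the sets $\mathcal P(\theta)$ over all realizations $\theta$. There are finitely many such sets, so it is semi-polyhedral.

To compute it, consider each subset of $\mathcal H$, and look for a point that belongs to exactly those half-spaces. Once we fix which coordinates equal $-\infty$, this is a rational system of strict and weak linear inequalities. So we can decide whether such a point exists, and find one in $\mathbb Q_{\max}^E$ if it does. By Lemma 8, either all the points attached to this subset are realizations or none is. Theorem 2 allows us to decide which, by testing the point found. ∎

## 5. Examples

### 5.1. First example

We illustrate the role of the types in Proposition 1. Let $\Sigma=\{a,b\}$, and let $A$ be given by
$$\alpha=\begin{pmatrix}0&0\end{pmatrix},\quad
\mu(a)=\begin{pmatrix}1&-\infty\\-\infty&0\end{pmatrix},\quad
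\mu(b)=\begin{pmatrix}0&1\\-\infty&1\end{pmatrix},\quad
\beta=\begin{pmatrix}0\\0\end{pmatrix}.$$
This automaton is not finitely ambiguous, and $A(w)=\max_{w=uv}(|u|_a+|v|_b)$. For $B(w)=|w|$, we have $A\le B$, with equality exactly on $a^*b^*$.

Let $D$ be the counter graph with one node that counts the two letters. For $t\ge2$, the word $(ab)^t$ distinguishes $A$ from $B$, since $A((ab)^t)=t+1$. Lemma 3, applied directly in $D$, could replace it by $a^tb^t$, on which the two automata agree.

The new run of weight $2t$ is optimal, and all its prefixes lie in the hyperplane where the weight equals $|w|_a+|w|_b$. The types record that the runs on $(ab)^t$ fall below this hyperplane. So the same replacement cannot be made in $D'$.

### 5.2. Second example

Let $B(w)=\max(|w|_a,|w|_b)$, and let us find its diagonal realizations
$$A_\theta(w)=\max_{1\le i\le n}\bigl(c_i+x_i|w|_a+y_i|w|_b\bigr).$$
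The triples $(|w|_a,|w|_b,B(w))$ form two linear sets with base $0$. One has periods $(1,0,1)$ and $(1,1,1)$, and the other has periods $(0,1,1)$ and $(1,1,1)$. By (5), $A_\theta\le B$ holds if and only if, for every $i$,
$$c_i=-\infty\qquad\text{or}\qquad c_i\le0,\quad x_i\le1,\quad y_i\le1,\quad x_i+y_i\le1.$$
Equality on the word $aab$ then forces $(c_i,x_i,y_i)=(0,1,0)$ for some $i$. Equality on $abb$ forces $(c_j,x_j,y_j)=(0,0,1)$ for some $j$. Together, these conditions are clearly sufficient.

## 6. Complexity Analysis

We now complete the proofs of Theorems 1 and 4.

### 6.1. Upper bounds

Since $k\le5^{m/2}m^m$, the expression (1) of Theorem 2 has exponential size when its exponents are written in binary. We can guess it, and evaluate $A$ and $B$ on it by repeated squaring of matrices. All the numbers involved have exponentially many bits. So non-equivalence is in NEXPTIME.

When $k$ is given in unary, we use the bound $2^{(k+1)P(\sigma)}$ on the length of the word. We guess the word letter by letter, keeping only its length and the current row vectors of the two automata. This takes polynomial space, so the problem is in PSPACE by Savitch's theorem.

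### 6.2. Lower bounds

Universality of nondeterministic finite automata is PSPACE-hard [18]. It is the special case in which all finite weights of $A$ are $0$ and $B$ is the constant $0$. This proves Theorem 1(2).

For Theorem 1(1), we detect errors in an encoded computation by pairs of runs with opposite weights, as in the undecidability proof of [3]. The additional point is that a small finitely ambiguous automaton can start exponentially many such tests.

**Proposition 2.** *It is coNEXPTIME-hard to decide whether a finitely ambiguous automaton $B$ satisfies $B(w)\ge1$ for all $w$.*

*Proof.* Fix a language in NEXPTIME. From an input, we can build in polynomial time a nondeterministic one-tape Turing machine, started on a blank tape, and an integer $h$ in unary, with the following property. If the input is in the language, the machine has an accepting computation with fewer than $2^h$ configurations. Otherwise, it has no accepting computation.

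*Encoding.* Identify the tape symbols with the digits in base $\kappa\ge2$, the blank being $0$. A *control* is a state together with a scanned symbol. A configuration consists of a control and of the numbers $X,Y\in\mathbb N$ written to the left and to the right of the head, with their least significant digits nearest to it.

An *instruction* specifies a move of the machine, with its source and target controls. If it writes $\delta$, moves right and then scans $\delta'$, it relates consecutive configurations by the two equations
$$X'-\kappa X-\delta=0,\qquad Y-\kappa Y'-\delta'=0.\tag{6}$$
For a move to the left, exchange $X$ and $Y$. We add a *stop* instruction at each accepting control.

The alphabet consists of $a$, $b$, and the *separators* $(I,j)$, where $I$ is an instruction and $j\in\{1,\dots,h\}$ is called the *level*. A word is *well formed* if it equals $s_1z_1\cdots s_Tz_T$, with separators $s_t$ and blocks $z_t\in\{a,b\}^*$, where:

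- $z_1$ is empty, and the first instruction starts at the initial control;
- the target of each instruction is the source of the next;
- the last instruction, and only that one, is a stop.

The block $z_t$ encodes $X=|z_t|_a$ and $Y=|z_t|_b$. A word is *well spaced* if any two separators of the same level have a separator of higher level between them.

*The automaton.* We take $B$ to be a disjoint union of components. One deterministic component gives the value $1$ to the words that are not well formed. For each level, another gives the value $1$ to the words in which spacing fails at that level. These components give $-\infty$ to all other words.

The last component has *waiting states* $1,\dots,h$. They are all initial with weight $0$, and none is final. State $j$ loops with weight $0$ on every letter except the separators of level $j$. On a separator $(I,j)$, it either moves with weight $0$ to a waiting state $i<j$, or, if $I$ is not a stop, enters one of four *testers*.

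A tester corresponds to one of the two equations (6) of $I$ and to a sign. It deterministically computes the signed left-hand side of that equation. It adds the constant term on entry, counts the relevant letter with the appropriate coefficients in the next two blocks, and reads the rest of the word with weight $0$. It accepts, with final weight $0$, once the second block has been entered. The automaton $B$ has polynomial size.

*Ambiguity.* From state $j$, a run has no choice until the first separator of level $j$. So the greatest number $R_j$ of accepting continuations from $j$ on any word satisfies $R_j\le4+\sum_{i<j}R_i$. Hence $R_j\le2^{j+1}$, and $B$ is finitely ambiguous.

*Correctness.* We claim that, in a well spaced word, state $j$ can be reached just before each separator of level $j$. We argue by induction on the position. For the first separator of level $j$, start in state $j$ and wait. For a later one, a separator of higher level has occurred since the previous one of level $j$. By induction, a run can move to state $j$ there, and then wait.

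Thus every equation of a well formed and well spaced word is tested with both signs. It follows that $B(w)<1$ if and only if $w$ is well formed, well spaced, and encodes an accepting computation. Every accepting computation with $T<2^h$ configurations has such an encoding: give $s_t$ the level $1+v_2(t)$, where $v_2$ is the $2$-adic valuation. Therefore $B\ge1$ holds exactly when the input is not in the language. ∎

The automaton $A=\max(B,1)$ is also finitely ambiguous, and it is equivalent to $B$ if and only if $B\ge1$. This completes the proof of Theorem 1.

The same construction shows that the exponents in Theorem 2 must sometimes be doubly exponential. Apply it to a machine that writes $2^g$ nonblank symbols before accepting. The automata have size polynomial in $g$, but every distinguishing word contains a block whose length is doubly exponential in $g$.

### 6.3. Proof of Theorem 4

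Let $D$ be the counter graph with one node that counts the letters of $\Sigma$. Its paths are words, and two of them are interchangeable when one is a rearrangement of the other.

Suppose that $A$ is not commutative. Choose $w$, and a rearrangement $u$ of $w$ that maximizes $A$, such that $A(w)<A(u)$. Proposition 1 gives a flat rearrangement $w'$ of $w$. If $A(w')=A(u)$, then a best accepting run on $w'$ is optimal in $D\times A$, and Proposition 1(b) gives $A(w)\ge A(u)$, which is false. So $A(w')<A(u)$. Lemma 3, applied in $D\times A$ to a best accepting run on $u$, gives a flat rearrangement $u'$ with $A(u')=A(u)$.

Together, $w'$ and $u'$ have at most $2|\Sigma|+1$ exponents. Form the system (4) for the inequality $A(u')>A(w')$, and add the linear equations stating that the two words have the same letter counts. The bound used at the end of Section 3 gives a solution for which both words have exponential length. We can guess them letter by letter, keeping only their letter counts and row vectors. So the problem is in PSPACE.

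For hardness, let $U\subseteq\Sigma^*$ be given by a nondeterministic automaton, and let $\#$ be a new letter. The language $\#U\cup\Sigma^+\#\Sigma^*$ is closed under rearrangement if and only if $U\supseteq\Sigma^+$. This condition is PSPACE-hard to decide, since it differs from universality only on the empty word. It suffices to give all transitions the weight $0$. ∎

## 7. Conclusion

Equivalence of max-plus automata is decidable as soon as one of the two automata is finitely ambiguous, and it has the same complexity, coNEXPTIME-complete, as when both are. The undecidable lower inequality never has to be tested on its own. Under the upper inequality only optimal runs matter, and these stay close to finitely many hyperplanes.

This also extends the polyhedral description of realizations in [4] to finitely ambiguous series in several letters. We have not determined the complexity of the resulting minimization problem, and we leave open the corresponding questions for tree automata.
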